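\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
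\newcommand{\Err}{\mathsf{Err}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\parhead}[1]{\par\addvspace{0.5\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}

\begin{document}

\title[Differences of conic intrinsic volumes]{The local limit theorem for conic intrinsic volumes can be differentiated exactly three times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conic intrinsic volumes $\upsilon_k$ of a closed convex cone form a probability distribution on the integers, with mean $\delta$ and variance $\tau^2$. Kabluchko proved that this distribution satisfies the central and the local limit theorem whenever $\tau\to\infty$. We determine how often the local limit theorem may be differentiated. Let $\Delta$ be the forward difference in $k$ and $\varphi$ the standard normal density. We show that
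\[
 \sup_{k\in\mathbb Z}\Bigl|\tau^{j+1}\Delta^j\upsilon_k-\varphi^{(j)}\Bigl(\frac{k-\delta}{\tau}\Bigr)\Bigr|\longrightarrow0
\]
holds for every sequence of cones with $\tau\to\infty$ if and only if $j\leq3$. The largest possible error has order exactly $1/\tau$ for $j\leq2$. For $j\geq3$ it has order $\tau^{j-4}$, up to logarithmic factors. The bounds do not depend on the dimension. As a consequence, $\upsilon_k^2/(\upsilon_{k-1}\upsilon_{k+1})=1+\tau^{-2}+O(\tau^{-3})$ in the central range, and the third-order Tur\'an inequality holds there.

The proof deforms the characteristic function by replacing the metric projection with a smoothed version. Its main geometric ingredient is an isoperimetric-type estimate for the derivative of the metric projection. The counterexample for $j\geq4$ is an explicit polyhedral perturbation of the orthant.
\end{abstract}

\maketitle

\section{Introduction and main results}

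\subsection{Conic intrinsic volumes}

Let $C\subseteq\R^d$ be a nonempty closed convex cone, let $\Pi_C$ be the nearest-point map onto $C$, and let $g$ be a standard Gaussian vector in $\R^d$. If $C$ is polyhedral, its $k$th \emph{conic intrinsic volume} $\upsilon_k(C)$ is the probability that the smallest face of $C$ containing $\Pi_C(g)$ has dimension $k$. The definition extends to all cones by continuity in the conic Hausdorff metric \cite[Proposition~8.2]{MT14}. We put $\upsilon_k(C)=0$ for $k\notin\{0,\ldots,d\}$. Let $V_C$ be a random variable with $\PP\{V_C=k\}=\upsilon_k(C)$, and write
\[
 \delta=\E V_C,\qquad \tau^2=\Var(V_C),\qquad \xi_k=\frac{k-\delta}{\tau}.
\]
Background and applications can be found in \cite{ALMT14,MT14,Schneider22}.

\subsection{Local limit theorems for differences}

Goldstein, Nourdin and Peccati \cite{GNP17} proved that $V_C$ is asymptotically normal, with a logarithmic rate, when $\delta\to\infty$ and $\tau^2/\delta$ stays away from zero. Kabluchko \cite{Kab26} showed that the condition $\tau\to\infty$ is necessary and sufficient. His proof estimates the Laplace transform of $(V_C-\delta)/\tau$ on a fixed real neighborhood of zero. Using the log-concavity theorem of Fu and Wang \cite{FuWang26} and a lemma of Bender \cite{Bender73}, he also obtained a local limit theorem, without a rate.

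These results do not describe how $\upsilon_k$ varies from one index to the next. To measure this, let $\Delta\upsilon_k=\upsilon_{k+1}-\upsilon_k$, let $\varphi$ be the standard normal density, and define
\[
 \Err_j(C)=\sup_{k\in\mathbb Z}\bigl|\tau^{j+1}\Delta^j\upsilon_k(C)-\varphi^{(j)}(\xi_k)\bigr|,\qquad j=0,1,2,\ldots.
\]
For the role of such differences in local limit theory, see \cite{RR15}. The local limit theorem of \cite{Kab26} states that $\Err_0\to0$ as $\tau\to\infty$. For orthants, where $V_C$ is binomial, $\Err_j\to0$ for every $j$. It is natural to ask whether the same is true for all cones. The next two theorems answer this question.

\begin{theorem}[Local limit theorem for differences]\label{thm:main}
There is a universal constant $K$ such that every closed convex cone $C$ with $\tau\geq2$ satisfies
\[
 \Err_j(C)\leq\frac K\tau\quad(j=0,1,2),\qquad
 \Err_3(C)\leq\frac{K\log^7\tau}{\tau}.
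\]
For $j\geq4$ we have $\Err_j(C)\leq K_j\tau^{j-4}\log^6\tau$, where $K_j$ depends only on $j$.
\end{theorem}

\begin{theorem}[Failure from the fourth difference on]\label{thm:counter}
For every $j\geq4$ there are $c_j>0$ and polyhedral cones $C_n\subseteq\R^{n+1}$, $n$ even, whose variances satisfy $\tau_n^2\sim n/4$ and for which
\[
 \Err_j(C_n)\geq c_j\tau_n^{j-4}\qquad\text{for all large }n.
\]
\end{theorem}

\begin{corollary}[The exact range]
We have $\Err_j(C_n)\to0$ for every sequence of closed convex cones with diverging variance if and only if $j\leq3$.
\end{corollary}

The case $j=0$ of Theorem~\ref{thm:main} contains the local limit theorem of \cite{Kab26}, and hence its central limit theorem. Our proof does not use log-concavity.

\begin{example}[The rate $1/\tau$ is optimal]
Let $C$ be the product of $n$ planar sectors of angle $\pi/4$. Then $V_C$ is a sum of independent binomial variables with parameters $(n,1/2)$ and $(n,1/4)$. The classical local Edgeworth expansion \cite[Chapter~VII]{Petrov75} gives, for fixed $j$,
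\[
 \tau^{j+1}\Delta^j\upsilon_k=\varphi^{(j)}(\xi_k)+\frac1\tau\Bigl(\frac j2\varphi^{(j+1)}(\xi_k)-\frac1{28}\varphi^{(j+3)}(\xi_k)\Bigr)+O(\tau^{-2}).
\]
\end{example}

\begin{remark}
Thus the power of $\tau$ in Theorem~\ref{thm:main} is the best possible for every $j$. We do not know whether the logarithmic factors for $j\geq3$ can be removed.
\end{remark}

\subsection{Log-concavity and Tur\'an inequalities}

Fu and Wang \cite{FuWang26} deduced from the Alexandrov--Fenchel inequality that $\upsilon_k^2/(\upsilon_{k-1}\upsilon_{k+1})$ exceeds one by at least an amount of order $1/k+1/(d-k)$. Second differences give the true size of this excess in the central range. Third differences give the next Tur\'an inequality, by the mechanism familiar from \cite{GORZ19}.

\begin{corollary}[Asymptotics of the log-concavity ratio]\label{cor:turan}
For every $R>0$ there is a constant $K_R$ such that, whenever $\tau\geq K_R$ and $|k-\delta|\leq R\tau$,
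\begin{gather}
 \Bigl|\log\frac{\upsilon_k^2}{\upsilon_{k-1}\upsilon_{k+1}}-\frac1{\tau^2}\Bigr|\leq\frac{K_R}{\tau^3},\label{eq:ratio}\\
 4(\upsilon_k^2-\upsilon_{k-1}\upsilon_{k+1})(\upsilon_{k+1}^2-\upsilon_k\upsilon_{k+2})>(\upsilon_k\upsilon_{k+1}-\upsilon_{k-1}\upsilon_{k+2})^2.\label{eq:turan}
\end{gather}
\end{corollary}

\subsection{The characteristic function and the method of proof}

Differences of $\upsilon_k$ depend on the characteristic function at all frequencies. We obtain the following estimate on the whole circle.

\begin{theorem}[Decay of the characteristic function]\label{thm:fourier}
There is a universal constant $K$ such that, if $\tau\geq2$,
\[
 \bigl|\E\eee^{\ii\theta(V_C-\delta)}-\eee^{-\theta^2\tau^2/2}\bigr|\leq\frac K\tau\,\frac{\log^4(2+\tau|\theta|)}{(1+\tau|\theta|)^3},\qquad|\theta|\leq\pi.
\]
\end{theorem}

For a polyhedral cone and $z=\eee^{\ii\theta}$, the characteristic function equals $\E\det(I+(z-1)D\Pi_C(g))$. We replace $\Pi_C$ by its convolution with a Gaussian of variance $\eps$ and insert an explicit correction factor. By the Piola identity, this changes the expectation by roughly $|\theta|\eps$. The smoothed derivative has eigenvalues strictly between zero and one, and these make the determinant small. An isoperimetric-type estimate shows that there are, in effect, at least $\sqrt\eps\,\tau^2$ such eigenvalues, with high probability and up to logarithms. The determinant is therefore negligible once $\theta^2\tau^2\sqrt\eps$ is large. This leads to the choice $\eps\approx(\tau\theta)^{-4}$, and explains why the threshold occurs at order four.

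Several ingredients come from elsewhere. The linear approximation of $\Pi_C$ and the comparison \eqref{eq:a} below are due to Kabluchko \cite{Kab26}. The vector field $w$ of Section~\ref{sec:smoothing} is the usual one of the Malliavin--Stein method \cite{NP09}, which was first applied to cones in \cite{GNP17}. Lemma~\ref{lem:div} is a one-sided form of Ramer's change of variables \cite{Ramer74}. The deformation is modeled on contour shifts with almost analytic extensions \cite{MS75}. Section~\ref{sec:noise} borrows from Ledoux's semigroup approach to isoperimetry \cite{Ledoux94}, from the index permutation behind Liouville's rigidity theorem (see \cite{FJM02}), and from Lusin--Lipschitz approximation (see \cite{ABT18}).

\subsection{Organization of the paper}

Section~\ref{sec:smoothing} collects estimates for smoothed projections. Section~\ref{sec:deform} contains the deformation identity, and Section~\ref{sec:noise} the isoperimetric-type estimate. Theorems~\ref{thm:main} and~\ref{thm:fourier} and Corollary~\ref{cor:turan} are proved in Section~\ref{sec:proof}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

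\section{Smoothed metric projections}\label{sec:smoothing}

\subsection{Notation and known facts}

The letters $c,K$ denote positive universal constants that may change from line to line. The notations $\lesssim$ and $O(\cdot)$ also refer to universal constants. Theorems~\ref{thm:main} and~\ref{thm:fourier} are trivial for bounded $\tau$, and they pass to limits of cones in a fixed dimension. Until the end of Section~\ref{sec:proof} we therefore assume that $C$ is polyhedral and that $\tau$ exceeds a large universal constant.

Functions of $x\in\R^d$ are treated as random variables under the standard Gaussian measure $\gamma$, with expectation $\E$. Expectation over an auxiliary standard Gaussian vector $g$, with $x$ fixed, is denoted by $\E'$.

Write $\Pi=\Pi_C(x)$, $\Pi^\circ=x-\Pi$ and $H=\norm\Pi^2$. We use the following standard facts; see \cite{MT14,Kab26}. The vector $\Pi^\circ$ is the projection of $x$ onto the polar cone $C^\circ$, and $\ip\Pi{\Pi^\circ}=0$. Moreover, $\nabla H=2\Pi$, $\E H=\delta$, and
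\begin{equation}\label{eq:firm}
 \norm{\Pi(y)-\Pi(x)}^2\leq\ip{\Pi(y)-\Pi(x)}{y-x}.
\end{equation}
For almost every $x$, the derivative $P=D\Pi$ is the orthogonal projection onto the span of the smallest face containing $\Pi(x)$. Hence $P\Pi=\Pi$, $P\Pi^\circ=0$, and $V=\tr P$ has the law of $V_C$. Put $A=\E P$ and $a=\tr(A-A^2)$. It is proved in \cite{Kab26} that
\begin{equation}\label{eq:a}
 \E\norm{\Pi-Ax}^2=a,\qquad \tfrac12\tau^2\leq a\leq\tfrac32\tau^2.
\end{equation}

The Gaussian divergence of a vector field $Y$ is $\cD Y=\ip xY-\dv Y$. For a symmetric $3$-tensor $T$, let $T_k=(T_{ijk})_{i,j}$, and for a matrix $B$ let $T:B$ be the vector with entries $\sum_{i,j}T_{ijk}B_{ij}$. We define
\[
 \norm T_\flat=\sup_{\norm B_\HS=1}\norm{T:B}=\sup_{\norm e=1}\Bigl\lVert\sum_ke_kT_k\Bigr\rVert_\HS=\Bigl\lVert\sum_kT_k^2\Bigr\rVert_\op^{1/2}.
\]
The first equality is duality, and the second uses the symmetry of $T$.

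\subsection{Gaussian smoothing}

For $t>0$ let $H_t(x)=\E'H(x+\sqrt t\,g)$, and define $\Pi_t$ and $P_t=D\Pi_t$ in the same way. Put
\begin{align*}
 q_t&=\tr(P_t-P_t^2)=\E'\norm{P(x+\sqrt t\,g)-P_t(x)}_\HS^2,\\
 n_t&=\E'\norm{P(x+\sqrt t\,g)-P(x)}_\HS^2=q_t+\norm{P_t-P}_\HS^2.
\end{align*}
We call $n_t(x)$ the \emph{noise} at $x$ at scale $t$. Since $P$ is homogeneous of degree zero, $\E P_t=A$. Hence $\E q_t\leq a$ by concavity.

\begin{lemma}[Pointwise estimates]\label{lem:smooth}
Let $t>0$.
\begin{enumerate}
\item[(a)] $\norm{\Pi_t-\Pi}^2\leq tq_t$.
\item[(b)] The tensor $\nabla P_t$ is symmetric, $\norm{\nabla P_t}_\flat^2\leq1/t$, and $\norm{\nabla P_t}_\HS^2\leq q_t/t$. For every fixed matrix $B$, we have $\norm{D(\nabla P_t:B)}_\HS\leq2\norm B_\HS/t$.
\item[(c)] If $\norm{y-x}^2\leq t$, then $\norm{P_t(y)-P_t(x)}_\HS^2\leq2n_t(x)\norm{y-x}^2/t$.
\item[(d)] $\cD\Pi_t=-(1+t)^2\partial_t\bigl(H_t/(1+t)\bigr)$ and $\sum_k(x_k-\partial_k)\partial_kP_t=-2(1+t)\partial_tP_t$.
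\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a vector-valued function of at most linear growth, and let $f_t$ be its smoothing. Since $\sqrt t\,Df_t=\E'[f(x+\sqrt t\,g)g^{\mathsf T}]$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
 \norm{f_t}^2+t\norm{Df_t}_\HS^2\leq\E'\norm{f(x+\sqrt t\,g)}^2.
\end{equation}
For (a), fix $x$ and take $f=\Pi-\Pi(x)$. By \eqref{eq:firm} and Gaussian integration by parts, the right side of \eqref{eq:bessel} is at most $t\tr P_t$.

For (b), note that $\nabla P_t=\frac12\nabla^3H_t$. In particular, $\sum_ke_k\partial_kP_t=D(P_te)$. The first two bounds follow from \eqref{eq:bessel} with $f=Pe$ and $f=P$. The third follows by taking $f=\nabla P_{t/2}:B$ and smoothing for time $t/2$.

For (c), put $h=(y-x)/\sqrt t$ and write
\[
 P_t(y)-P_t(x)=\E'\bigl[(P(x+\sqrt t\,g)-P(x))(\eee^{\ip hg-\norm h^2/2}-1)\bigr].
\]
The second factor has second moment $\eee^{\norm h^2}-1\leq2\norm h^2$, so the Cauchy--Schwarz inequality applies.

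Finally, $H_t$ and $P_t$ solve the heat equation $\partial_t=\frac12\sum_k\partial_k^2$. By homogeneity, $H_t(x)=tH_1(x/\sqrt t)$ and $P_t(x)=P_1(x/\sqrt t)$. Thus $\dv\Pi_t=\partial_tH_t$, $\ip x{\Pi_t}=H_t-t\partial_tH_t$, and $\sum_kx_k\partial_kP_t=-2t\partial_tP_t$. This gives (d).
\end{proof}

\subsection{An inequality for Gaussian divergences}

The next lemma requires the Lipschitz property only on a subset. This will be essential in Section~\ref{sec:noise}.

\begin{lemma}[Divergence inequality]\label{lem:div}
Let $Y:\R^d\to\R^d$ be locally Lipschitz and let $E$ be a Borel set. Suppose that $Y|_E$ is $L$-Lipschitz and that $\norm{DY}_\op\leq L$ almost everywhere on $E$. Then, for $|\lambda|\leq1/(2L)$,
\[
 \E\Bigl[\mathbf 1_E\exp\bigl(\lambda\cD Y-\lambda^2(\norm Y^2+\norm{DY}_\HS^2)\bigr)\Bigr]\leq1.
\]
\end{lemma}

\begin{proof}
The map $x\mapsto x-\lambda Y(x)$ is injective on $E$. By the area formula, the Gaussian measure of the image of $E$ is
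\[
 \E\bigl[\mathbf 1_E\,|\det(I-\lambda DY)|\,\eee^{\lambda\ip xY-\lambda^2\norm Y^2/2}\bigr],
\]
and this is at most one. If $\norm B_\op\leq1/2$, then $|\tr B^k|\leq2^{2-k}\norm B_\HS^2$ for $k\geq2$. The logarithmic series therefore gives $\log\det(I-B)\geq-\tr B-\norm B_\HS^2$. Apply this to $B=\lambda DY$.
\end{proof}

In particular, if $Y$ is globally $1$-Lipschitz and $0<\lambda\leq1/2$, there is a random variable $Z\geq0$ such that
\begin{equation}\label{eq:div}
 |\cD Y|\leq Z/\lambda+\lambda\bigl(\norm Y^2+\norm{DY}_\HS^2\bigr),\qquad\E\eee^Z\leq3.
\end{equation}

\subsection{Admissible displacements}

\begin{definition}[Admissible displacement]
A vector field $v$ is \emph{admissible} if $v=\int(\Pi_t-\Pi)\,\nu(\dd t)$ for a measure $\nu$ on $(0,\infty)$ of mass at most one with $\int\sqrt t\,\nu(\dd t)<\infty$. For such $v$, we put $u=\Pi+v$ and
\[
 \cN_v=\tr\bigl(Du-(Du)^2\bigr),\qquad b_v=\ip v{\Pi-\Pi^\circ},\qquad W_v=\cN_v+b_v-\norm v^2.
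\]
\end{definition}

The field $u$ is an average of translates of $\Pi$. Hence $Du$ is symmetric, $0\preceq Du\preceq I$, $\E Du=A$, $u\in C$ and $x-u\in C^\circ$. In particular, $v$ is $1$-Lipschitz. By Lemma~\ref{lem:smooth}(a), $v$ is bounded and
\begin{equation}\label{eq:vL2}
 \norm v_{L^2}\leq\sqrt a\int\sqrt t\,\nu(\dd t).
\end{equation}
Also $\ip v\Pi=-\ip{x-u}\Pi\geq0$ and $\ip v{\Pi^\circ}=\ip u{\Pi^\circ}\leq0$, so that
\begin{equation}\label{eq:b}
 |\ip vx|\leq b_v.
\end{equation}
The admissible fields form a convex set containing $0$. The map $v\mapsto W_v(x)$ is concave, and $W_0=0$.

Let $w$ be the admissible field with $\nu(\dd t)=(1+t)^{-2}\dd t$. As $t\to\infty$ we have $H_t/(1+t)\to H_1(0)=\delta$. Lemma~\ref{lem:smooth}(d) thus gives $\cD(\Pi+w)=H-\delta$. Since $\cD\Pi=H-V$, we obtain
\begin{equation}\label{eq:w}
 \cD w=V-\delta.
\end{equation}

We use the subexponential norm $\norm X_{\psi_1}=\inf\{c>0:\E\eee^{|X|/c}\leq2\}$. Let $f$ be $K$-Lipschitz with $\E f^2\lesssim\tau^2$. Writing $f^2-\E f^2=2(\E f)(f-\E f)+(f-\E f)^2-\Var f$ and using Gaussian concentration, we find
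\begin{equation}\label{eq:square}
 \norm{f^2-\E f^2}_{\psi_1}\lesssim\tau,\qquad\norm{f^2}_{L^2}\lesssim\tau^2.
\end{equation}

\begin{lemma}[Two concentration estimates]\label{lem:conc}
We have $\bigl\lVert\,\norm{P-A}_\HS^2-a\bigr\rVert_{\psi_1}\lesssim\tau$ and $\norm{W_w-\E W_w}_{\psi_1}\lesssim\tau$.
\end{lemma}

\begin{proof}
For admissible $v$, let $R_v=u-Ax$ and $Y_v=(I-2A)R_v$. Both fields are $1$-Lipschitz, $\norm{Y_v}\leq\norm{R_v}$, and $\norm{DY_v}_\HS\leq\norm{Du-A}_\HS$. We have $W_v+2\norm v^2=\cN_v-\ip u{x-u}$. Substituting $u=Ax+R_v$ on the right and expanding gives
\begin{equation}\label{eq:Wid}
 W_v+2\norm v^2=a-\norm{Du-A}_\HS^2-\ip{(A-A^2)x}x+\norm{R_v}^2-\cD Y_v.
\end{equation}

First take $v=0$, so that the left side vanishes. By \eqref{eq:a}, the functions $\ip{(A-A^2)x}x$ and $\norm{R_0}^2$ both have mean $a$, and \eqref{eq:square} applies to them. Put $X=\norm{P-A}_\HS^2-a$. By \eqref{eq:div} with $\lambda=1/\tau$,
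\[
 |\cD Y_0|\leq\tau Z+(\norm{R_0}^2+a+|X|)/\tau.
\]
Insert this into \eqref{eq:Wid} and absorb $|X|/\tau$. This proves the first claim.

Now take $v=w$. By Lemma~\ref{lem:smooth}(b), the function $\norm{Du-A}_\HS$ is Lipschitz with constant $\int t^{-1/2}(1+t)^{-2}\dd t=\pi/2$. Its second moment is $\E\tr(Du)^2-\tr A^2\leq a$. By \eqref{eq:a} and \eqref{eq:vL2}, the functions $\norm w$ and $\norm{R_w}$ have second moments $O(\tau^2)$. Thus \eqref{eq:square} applies to every square in \eqref{eq:Wid}. Finally, \eqref{eq:div} with $\lambda=1/\tau$ gives $\norm{\cD Y_w}_{\psi_1}\lesssim\tau$.
\end{proof}

\section{Deformation of the characteristic function}\label{sec:deform}

For $|\theta|\leq\pi$ we write
\[
 z=\eee^{\ii\theta},\qquad s=z-1,\qquad\kappa=|s|^2\in[4\theta^2/\pi^2,\theta^2],\qquad\omega=\tau|\theta|,\qquad\Gamma(\theta)=\eee^{\ii\theta\delta-\omega^2/2}.
\]
The inner product is extended bilinearly to $\mathbb C^d$, and $\adj$ denotes the adjugate matrix.

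\subsection{The deformation identity}

For admissible $v$, define
\[
 M_v=I+sDu,\qquad\Xi_v=s\ip v{z^{-1}\Pi+\Pi^\circ}+\frac{s^2}2\norm v^2,\qquad\Phi_v(\theta)=\E\bigl[\eee^{-\Xi_v}\det M_v\bigr].
\]
Then $\Phi_0(\theta)=\E z^V$ is the characteristic function of $V_C$. Since $s^2=-\kappa z$, we can also write
\begin{equation}\label{eq:Xi}
 \Xi_v=\ii\sin\theta\,\ip vx+\frac\kappa2\bigl(b_v-z\norm v^2\bigr).
\end{equation}
For $\lambda\in[0,1]$ we have $|1+s\lambda|^2=1-\kappa\lambda(1-\lambda)$. Diagonalizing $Du$, we obtain
\begin{equation}\label{eq:modulus}
 |\eee^{-\Xi_v}\det M_v|\leq\eee^{-\kappa W_v/2},\qquad|\eee^{-\Xi_v}|\,\norm{\adj M_v}_\op\leq2\eee^{-\kappa W_v/2}.
\end{equation}

\begin{proposition}[Deformation identity]\label{prop:deform}
Let $v_0,v_1$ be admissible and let $v_r=(1-r)v_0+rv_1$. Then
\begin{equation}\label{eq:deform}
 \Phi_{v_1}-\Phi_{v_0}=s^2(z^{-1}-z)\int_0^1\E\Bigl[\eee^{-\Xi_{v_r}}\bigl\langle\adj(M_{v_r})(v_1-v_0),Pv_r\bigr\rangle\Bigr]\dd r.
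\end{equation}
Consequently,
\begin{equation}\label{eq:deformbound}
 |\Phi_{v_1}-\Phi_{v_0}|\leq4|\theta|^3\int_0^1\E\bigl[\norm{v_1-v_0}\,\norm{v_r}\,\eee^{-\kappa W_{v_r}/2}\bigr]\dd r.
\end{equation}
\end{proposition}

\begin{proof}
Write $v=v_r$, $\dot v=v_1-v_0$ and $\zeta=z^{-1}\Pi+\Pi^\circ$, and drop the subscripts of $M$ and $\Xi$. The fields $v,\dot v$ are bounded and Lipschitz, so we may differentiate under the expectation:
\begin{equation}\label{eq:dPhi}
 \frac{\dd}{\dd r}\Phi_{v_r}=s\,\E\Bigl[\eee^{-\Xi}\bigl(\tr(\adj(M)D\dot v)-\det M\,\ip{\dot v}{\zeta+sv}\bigr)\Bigr].
\end{equation}

The matrix $M$ is the derivative of the Lipschitz map $x+su$. The Piola identity \cite[Section~8.1.4]{Evans10} states that $\int\tr(\adj(M)D\psi)\dd x=0$ for test fields $\psi$. It extends from smooth to Lipschitz maps by mollification, and from real to complex $s$ because it is polynomial in $s$. After a cutoff, it applies to $\psi=\eee^{-\Xi-\norm x^2/2}\dot v$ and gives
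\[
 \E\bigl[\eee^{-\Xi}\tr(\adj(M)D\dot v)\bigr]=\E\bigl[\eee^{-\Xi}\ip{\adj(M)\dot v}{x+\nabla\Xi}\bigr].
\]
The matrices $Dv$ and $D\zeta=z^{-1}P+I-P$ are symmetric, so $\nabla\Xi=sDv(\zeta+sv)+s(D\zeta)v$. Moreover, $M=zP+I-P+sDv$ and $(zP+I-P)\zeta=x$. Therefore
\[
 x+\nabla\Xi=M(\zeta+sv)+s(z^{-1}-z)Pv.
\]
Since $M^{\mathsf T}=M$, the first summand contributes $\det M\,\ip{\dot v}{\zeta+sv}$. This cancels the last term of \eqref{eq:dPhi} and proves \eqref{eq:deform}. The bound \eqref{eq:deformbound} follows from \eqref{eq:modulus}.
\end{proof}

\subsection{The Gaussian endpoint}

For $v=w$, the integrand defining $\Phi_v$ is almost constant at low frequencies.

\begin{proposition}[Gaussian endpoint]\label{prop:endpoint}
If $\omega\leq2\tau^{1/4}$, then
\[
 \norm{\eee^{-\kappa W_w/2}}_{L^2}\lesssim\eee^{-c\omega^2},\qquad|\Phi_w(\theta)-\Gamma(\theta)|\lesssim\tau^{-1}\eee^{-c\omega^2}.
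\]
\end{proposition}

\begin{proof}
For $|\theta|\leq1$ and $\lambda\in[0,1]$, Taylor's formula gives
\[
 \log(1+s\lambda)=\ii\theta\lambda-\tfrac12\theta^2\lambda(1-\lambda)+O(|\theta|^3\lambda(1-\lambda)).
\]
By \eqref{eq:w}, $\tr D(\Pi+w)-\ip wx=\delta$. Together with \eqref{eq:b} and \eqref{eq:Xi}, this yields
\begin{equation}\label{eq:alpha}
 \eee^{-\Xi_w}\det M_w=\eee^{\ii\theta\delta+\alpha},\qquad\alpha=-\tfrac12\theta^2W_w+O\bigl(|\theta|^3(W_w+2\norm w^2)\bigr).
\end{equation}
Here $W_w+2\norm w^2=\cN_w+b_w+\norm w^2$ is nonnegative and has at most linear growth.

Let $\theta\to0$ with the cone fixed. By \eqref{eq:deformbound}, $\Phi_w$ and $\Phi_0$ agree up to second order. Comparing the coefficients of $\theta^2$ shows that $\E W_w=\tau^2$.

If $\omega\leq2\tau^{1/4}$, then $\kappa\leq4\tau^{-3/2}$. Lemma~\ref{lem:conc} then gives $\E\eee^{-\kappa W_w}\leq2\eee^{-\kappa\tau^2}$, which is the first claim. The same lemma, \eqref{eq:square} and \eqref{eq:alpha} give $\norm{\alpha+\omega^2/2}_{L^2}\lesssim(\omega^2+\omega^3)/\tau$. By \eqref{eq:modulus},
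\[
 |\eee^\alpha-\eee^{-\omega^2/2}|\leq|\alpha+\omega^2/2|\,\bigl(\eee^{-\kappa W_w/2}+\eee^{-\omega^2/2}\bigr).
\]
The second claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{A lower bound for the noise}\label{sec:noise}

By \eqref{eq:modulus}, $\Phi_v$ is small when $\cN_v$ is large. We now show that the noise is unlikely to be small at all scales simultaneously.

\subsection{Symmetric tensors and projections}

The tensor $\nabla P_t$ is symmetric, and among any three indices two belong to the same eigenspace of $P$. This gives a bound that is nearly linear in $n_t$, whereas Lemma~\ref{lem:smooth}(b) involves its square root. We need the noncommutative Khintchine inequality \cite{LP86,Buchholz01}: for real symmetric matrices $B_k$ and even $p\geq2$,
\begin{equation}\label{eq:nck}
 \E'\tr\Bigl(\sum_kg_kB_k\Bigr)^p\leq(p-1)!!\,\tr\Bigl(\sum_kB_k^2\Bigr)^{p/2}.
\end{equation}

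\begin{lemma}[Testing against symmetric tensors]\label{lem:tensor}
Let $x$ be a point at which $P$ is defined. Let $S$ be a symmetric $3$-tensor with $\norm S_\flat\leq2$, and let $p\geq2$ be even. Then
\[
 |\ip S{\nabla P_t(x)}|\lesssim\sqrt{p/t}\;n_t(x)^{1-1/p}\norm S_\HS^{2/p}.
\]
\end{lemma}

\begin{proof}
Use an orthonormal basis that diagonalizes $P=P(x)$. Let $I_+$ and $I_-$ index the eigenvalues $1$ and $0$. Put $c_k^\pm=1$ for $k\in I_\pm$ and $c_k^\pm=3$ otherwise. By the symmetry of $S$ and of $T=\nabla P_t(x)$,
\[
 \ip ST=\sum_\pm\sum_{i,j\in I_\pm}\sum_kc_k^\pm S_{ijk}T_{ijk}.
\]
Let $P'=P(x+\sqrt t\,g)$, so that $T_k=t^{-1/2}\E'[(P'-P)g_k]$. The two diagonal blocks of $P'-P$ are $-X_+$ and $X_-$, where
\[
 X_+=P(I-P')P,\qquad X_-=(I-P)P'(I-P).
\]
With $B_\pm=\sum_kg_kc_k^\pm S_k$, we get
\[
 \ip ST=t^{-1/2}\E'\bigl[\tr(X_-B_-)-\tr(X_+B_+)\bigr].
\]
Now $0\preceq X_\pm\preceq I$ and $\tr X_++\tr X_-=\norm{P'-P}_\HS^2$. Hence $\E'\tr X_\pm^{p/(p-1)}\leq n_t(x)$. By \eqref{eq:nck} and $\norm{\sum_kS_k^2}_\op\leq4$, we have $\E'\tr B_\pm^p\leq(Kp)^{p/2}\norm S_\HS^2$. H\"older's inequality for traces and expectations completes the proof.
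\end{proof}

\subsection{Points with little noise are rare}

For a constant $K_\star\geq1$ and a frequency $\Omega\leq\pi\tau$, put
\begin{equation}\label{eq:param}
 \ell=\log\Omega,\qquad\vartheta=\frac\Omega\tau,\qquad\Lambda=\frac{600\,\ell}{\vartheta^2},\qquad\eps=\frac{K_\star^2\ell^3}{\Omega^4},\qquad t_l=4^l\eps.
\end{equation}
Let $J$ be the least index with $t_J\geq1$. For large $\Omega$ we have $J\lesssim\ell$ and $(J+1)\eps\leq1/2$. Define
\[
 E_\Omega=\{x:n_{t_l}(x)\leq4^l\Lambda\text{ for all }0\leq l\leq J\}.
\]

\begin{proposition}[Lower bound for the noise]\label{prop:noise}
There are universal constants $K_\star$ and $\Omega_0$ such that $\gamma(E_\Omega)\lesssim\Omega^{-20}$ whenever $\Omega_0\leq\Omega\leq\pi\tau$.
\end{proposition}

\begin{proof}
We construct a vector field that is Lipschitz on most of $E_\Omega$ and has large Gaussian divergence there. The constants in Steps 1--3 do not depend on $K_\star$, provided that $\Omega_0$ is large enough in terms of $K_\star$. Put
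\[
 L=\sqrt{\Lambda/\eps}=\frac{\sqrt{600}\,\tau\Omega}{K_\star\ell}.
\]
Then $n_{t_l}\leq L^2t_l$ on $E_\Omega$. For large $\Omega$ we have $\tau\ell\leq L$ and $\Lambda\leq a/100$.

\parhead{Step 1: The vector field.}
Define
\[
 S=\frac12\int_\eps^\infty\nabla P_t\,\frac{\dd t}{1+t},\qquad Q=P_\eps-A,\qquad Y=S:Q.
\]
These fields are smooth. Lemma~\ref{lem:smooth}(b) and $\E q_t\leq a$ give, for every fixed matrix $B$,
\begin{equation}\label{eq:S}
 \norm S_\flat\leq\frac\pi2,\qquad\E\norm S_\HS^2\leq\frac{\pi^2}4a,\qquad\norm{D(S:B)}_\HS\leq\log(1+1/\eps)\norm B_\HS\lesssim\ell\norm B_\HS.
\end{equation}
Since $P_t(x)\to P_1(0)=A$ as $t\to\infty$, Lemma~\ref{lem:smooth}(d) gives $\sum_k(x_k-\partial_k)S_k=Q$. By the product rule,
\begin{equation}\label{eq:DY}
 \cD Y=\norm Q_\HS^2-\ip S{\nabla P_\eps}.
\end{equation}

Let $E$ be the set of points of $E_\Omega$ at which
\[
 a/2\leq\norm{P-A}_\HS^2\leq2a\qquad\text{and}\qquad\norm S_\HS^2\leq\tau^2\Omega^{20}.
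\]
By Lemma~\ref{lem:conc} and Markov's inequality, $\gamma(E_\Omega\setminus E)\lesssim\eee^{-c\tau}+\Omega^{-20}\lesssim\Omega^{-20}$. On $E$ we have $\norm{P_\eps-P}_\HS^2\leq\Lambda\leq a/100$, and hence
\begin{equation}\label{eq:Q}
 a/3\leq\norm Q_\HS^2\leq3a.
\end{equation}

\parhead{Step 2: The divergence on $E$.}
On $E$ we have $n_\eps\leq\Lambda$ and $\norm S_\HS^2\leq\Lambda\Omega^{22}$. Apply Lemma~\ref{lem:tensor} with an even $p\in[\ell,\ell+2]$. Since $\Omega^{22/p}\leq\eee^{22}$,
\[
 |\ip S{\nabla P_\eps}|\lesssim\Lambda\sqrt{\ell/\eps}=600\,\tau^2/K_\star.
\]
If $K_\star$ is large enough, \eqref{eq:DY} and \eqref{eq:Q} show that $\cD Y\geq a/4$ on $E$.

\parhead{Step 3: The Lipschitz property on $E$.}
We claim that, for $x,y\in E$,
\begin{equation}\label{eq:Qlip}
 \norm{Q(x)-Q(y)}_\HS\leq10L\norm{x-y}.
\end{equation}
If $\norm{x-y}>1$, this follows from \eqref{eq:Q}. Otherwise, let $l$ be the least index with $t_l\geq\norm{x-y}^2$. Lemma~\ref{lem:smooth}(c) gives $\norm{P_{t_l}(x)-P_{t_l}(y)}_\HS\leq\sqrt2L\norm{x-y}$, which settles the case $l=0$. If $l\geq1$, then at both points
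\[
 \norm{P_\eps-P_{t_l}}_\HS\leq\sqrt{n_\eps}+\sqrt{n_{t_l}}\leq2L\sqrt{t_l}\leq4L\norm{x-y}.
\]
The triangle inequality proves \eqref{eq:Qlip}.

Now write $Y(x)-Y(y)=(S(x)-S(y)):Q(x)+S(y):(Q(x)-Q(y))$. By \eqref{eq:S}, \eqref{eq:Q} and \eqref{eq:Qlip}, the norm of this vector is $O((\tau\ell+L)\norm{x-y})$. Similarly, on $E$,
\[
 \norm Y\lesssim\tau,\qquad\norm{DY}_\HS\lesssim\ell\norm Q_\HS+\norm{\nabla P_\eps}_\HS\lesssim\tau\ell+L,
\]
where we used Lemma~\ref{lem:smooth}(b). Thus there is a universal $K_1$ such that $Y|_E$ is $K_1L$-Lipschitz and $\norm Y^2+\norm{DY}_\HS^2\leq K_1^2L^2$ on $E$.

\parhead{Step 4: Conclusion.}
Lemma~\ref{lem:div} with $\lambda=1/(2K_1L)$ gives
\[
 \gamma(E)\leq\exp\Bigl(\frac14-\frac a{8K_1L}\Bigr).
\]
Since $a\geq\tau^2/2$ and $\Omega\leq\pi\tau$, we have $a/L\geq K_\star\ell/(2\pi\sqrt{600})$. For large $K_\star$, the bound is therefore $O(\Omega^{-20})$.
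\end{proof}

\section{Proof of the local limit theorem for differences}\label{sec:proof}

We fix $K_\star$ and $\Omega_0$ as in Proposition~\ref{prop:noise} and keep the notation \eqref{eq:param}. The frequencies with $\omega\geq\Omega_0$ are divided into the blocks
\[
 I_\Omega=\{\theta\in[-\pi,\pi]:\vartheta\leq|\theta|<2\vartheta\},\qquad\Omega\in\{\Omega_0,2\Omega_0,4\Omega_0,\ldots\},\quad\Omega\leq\pi\tau.
\]

\subsection{The displacement for a block}

On $I_\Omega$ we use the admissible field $v_\Omega$ and the averaged noise $\bar n$ given by
\[
 v_\Omega=\sum_{l=0}^J4^{-l-1}(\Pi_{t_l}-\Pi),\qquad\bar n=\sum_{l=0}^J4^{-l-1}n_{t_l}.
\]

\begin{lemma}[Estimates along the deformation]\label{lem:block}
Let $v=rv_\Omega$ with $0\leq r\leq1$. Then
\begin{equation}\label{eq:block}
 \cN_v+b_v+\norm v^2+\norm{Dv}_\HS^2\leq3W_v,\qquad r\norm{v_\Omega}^2\lesssim\eps\ell\,W_v.
\end{equation}
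Moreover, $\norm{\eee^{-\kappa W_{v_\Omega}/2}}_{L^2}\lesssim\Omega^{-10}$ for $\theta\in I_\Omega$.
\end{lemma}

\begin{proof}
Fix $x$. Let $\mathbf P$ be a random orthogonal projection which equals $P(x+\sqrt{t_l}\,g)$ with probability $r4^{-l-1}$, for each $l$, and equals $P(x)$ with the remaining probability. The latter is at least $2/3$. The mean of $\mathbf P$ is $Du$, so $\cN_v$ is its variance in the Hilbert--Schmidt norm. This variance is half the mean squared distance between two independent copies. Keeping only the pairs in which one copy is chosen to be $P(x)$, we get
\[
 \cN_v\geq\tfrac23r\bar n.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:smooth}(a) give
\[
 \norm{Dv}_\HS^2\leq\tfrac13r\bar n,\qquad\norm{v_\Omega}^2\leq\tfrac14(J+1)\eps\,\bar n\leq\tfrac18\bar n.
\]
Hence $\norm v^2\leq\cN_v/3$, and so $2W_v\geq\cN_v+b_v+\norm v^2$. In particular, $W_v\geq r\bar n/3$. These inequalities imply \eqref{eq:block}.

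Outside $E_\Omega$ we have $\bar n\geq\Lambda/4$, so that $\kappa W_{v_\Omega}\geq600\,\ell/(3\pi^2)\geq20\,\ell$. Since $W_{v_\Omega}\geq0$, the last claim follows from Proposition~\ref{prop:noise}.
\end{proof}

\subsection{The characteristic function}

For $\theta\in I_\Omega$, put $\cE_\Omega(\theta)=\Phi_0(\theta)-\Phi_{v_\Omega}(\theta)$.

\begin{proposition}[Decomposition of the error]\label{prop:decomp}
For $\omega\leq\Omega_0$ we have $\Phi_0=\Gamma+O(\tau^{-1})$. On $I_\Omega$,
\[
 \Phi_0=\Gamma+\cE_\Omega+O(\tau^{-1}\Omega^{-6}),\qquad|\cE_\Omega|\lesssim\tau^{-1}\Omega^{-3}\ell^4.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:deformbound} and \eqref{eq:block},
\[
 |\cE_\Omega|\lesssim\vartheta^3\eps\ell\sup_{y\geq0}y\eee^{-c\vartheta^2y}\lesssim\vartheta\eps\ell\lesssim\tau^{-1}\Omega^{-3}\ell^4.
\]
It remains to compare $\Phi_{v_\Omega}$ with $\Gamma$. If $\Omega>\tau^{1/4}$, then \eqref{eq:modulus} and Lemma~\ref{lem:block} give $|\Phi_{v_\Omega}|+|\Gamma|\lesssim\Omega^{-10}\leq\tau^{-1}\Omega^{-6}$.

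If $\Omega\leq\tau^{1/4}$, apply \eqref{eq:deformbound} with $v_0=v_\Omega$ and $v_1=w$. By concavity, $W_{v_r}\geq\min\{W_{v_0},W_{v_1}\}$. By \eqref{eq:vL2} and \eqref{eq:square}, the functions $\norm{v_0}^2$ and $\norm{v_1}^2$ have $L^2$ norms $O(\tau^2)$. Therefore
\[
 |\Phi_w-\Phi_{v_0}|\lesssim|\theta|^3\tau^2\bigl(\norm{\eee^{-\kappa W_{v_0}/2}}_{L^2}+\norm{\eee^{-\kappa W_w/2}}_{L^2}\bigr)\lesssim\tau^{-1}\Omega^{-7},
\]
by Lemma~\ref{lem:block} and Proposition~\ref{prop:endpoint}. The latter also bounds $\Phi_w-\Gamma$. For $\omega\leq\Omega_0$, the same argument with $v_0=0$ gives the error $O(\tau^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Combine the estimates of Proposition~\ref{prop:decomp}.
\end{proof}

Fourier inversion now gives
\begin{equation}\label{eq:anti}
 \max_k\upsilon_k\lesssim1/\tau.
\end{equation}

\subsection{Localization of the error}

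Integrating the pointwise bound for $\cE_\Omega$ does not give the rate for $j=2$ or convergence for $j=3$. We gain a further factor of almost $1/\Omega$ because only points with $|V-k|\lesssim1/\vartheta$ contribute substantially to the $k$th coefficient.

\begin{proposition}[Contribution of one block]\label{prop:local}
For $0\leq j\leq4$ and all $k\in\mathbb Z$,
\[
 \tau^{j+1}\Bigl|\int_{I_\Omega}z^{-k}(z^{-1}-1)^j\cE_\Omega(\theta)\dd\theta\Bigr|\lesssim\tau^{-1}\Omega^{j-3}\ell^6.
\]
\end{proposition}

\begin{proof}
Write $v=rv_\Omega$. By \eqref{eq:deform},
\[
 \cE_\Omega=-s^2(z^{-1}-z)\int_0^1\E[z^VG_r]\dd r,\qquad G_r=r\,z^{-V}\eee^{-\Xi_v}\ip{\adj(M_v)v_\Omega}{Pv_\Omega}.
\]

\parhead{Step 1: $G_r$ varies slowly in $\theta$.}
Let $\lambda_i$ and $e_i$ be the eigenvalues and orthonormal eigenvectors of $Du$. They do not depend on $\theta$. Put $f_i(\theta)=(1+s\lambda_i)\eee^{-\ii\theta\lambda_i}$. Since $\sum_i\lambda_i=V+\dv v$,
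\[
 G_r=r\sum_i\ip{v_\Omega}{e_i}\ip{Pv_\Omega}{e_i}\,\eee^{-\ii\theta(\cD v+\lambda_i)}\,\eee^{\ii\theta\ip vx-\Xi_v}\prod_{i'\ne i}f_{i'}.
\]
The function $f_i$ is the characteristic function of a centered Bernoulli variable. Thus $|f_i'|\leq|\theta|\lambda_i(1-\lambda_i)$ and $|f_i|\leq\exp(-\kappa\lambda_i(1-\lambda_i)/2)$. Omitting one or two factors from the product of the latter bounds changes it by a factor of at most $\eee$. By \eqref{eq:b} and \eqref{eq:Xi}, the derivative of $\ii\theta\ip vx-\Xi_v$ is $O(|\theta|(b_v+\norm v^2))$. Using \eqref{eq:block}, we obtain on $I_\Omega$
\[
 |G_r|+\vartheta|\partial_\theta G_r|\lesssim\eps\ell\,W_v\bigl(1+\vartheta|\cD v|+\vartheta^2W_v\bigr)\eee^{-c\vartheta^2W_v}.
\]
By \eqref{eq:div} with $\lambda=\vartheta/8$ and \eqref{eq:block}, we have $\vartheta|\cD v|\lesssim Z_r+\vartheta^2W_v$, where $Z_r\geq0$ and $\E\eee^{Z_r}\leq3$. Hence
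\begin{equation}\label{eq:G}
 \sup_{I_\Omega}\bigl(|G_r|+\vartheta|\partial_\theta G_r|\bigr)\lesssim\eps\ell\,\vartheta^{-2}(1+Z_r).
\end{equation}

\parhead{Step 2: Integration by parts in $\theta$.}
The set $I_\Omega$ consists of two intervals of length at most $\vartheta$. For any smooth $F$, the trivial bound and one integration by parts give
\[
 \Bigl|\int_{I_\Omega}z^{V-k}F\dd\theta\Bigr|\lesssim\frac{\vartheta\sup_{I_\Omega}(|F|+\vartheta|F'|)}{1+\vartheta|V-k|}.
\]
Take $F=(z^{-1}-1)^js^2(z^{-1}-z)G_r$. By \eqref{eq:G}, the integral in the proposition is at most
\begin{equation}\label{eq:loc}
 K\vartheta^{j+2}\eps\ell\,\sup_r\E\frac{1+Z_r}{1+\vartheta|V-k|}.
\end{equation}
Splitting at $|V-k|=\tau$ and using \eqref{eq:anti}, we find
\[
 \E\frac1{1+\vartheta|V-k|}\lesssim\frac1\tau\sum_{|i|\leq\tau}\frac1{1+\vartheta|i|}+\frac1\Omega\lesssim\frac\ell\Omega.
\]
Also $\E(Z_r-\ell)_+\leq3/\Omega$. The expectation in \eqref{eq:loc} is therefore $O(\ell^2/\Omega)$. Substituting $\vartheta=\Omega/\tau$ and $\eps=K_\star^2\ell^3\Omega^{-4}$ completes the proof.
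\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j\leq4$. Fourier inversion gives
\[
 \tau^{j+1}\Delta^j\upsilon_k=\frac{\tau^{j+1}}{2\pi}\int_{-\pi}^\pi z^{-k}(z^{-1}-1)^j\Phi_0(\theta)\dd\theta.
\]
Insert Proposition~\ref{prop:decomp}. Since $(z^{-1}-1)^j=(-\ii\theta)^j+O(|\theta|^{j+1})$, the term $\Gamma$ contributes $\varphi^{(j)}(\xi_k)+O(1/\tau)$. The two remainder terms contribute $O(\tau^{-1}(1+\sum_\Omega\Omega^{j-5}))=O(1/\tau)$. By Proposition~\ref{prop:local},
\[
 \Err_j(C)\lesssim\frac1\tau\Bigl(1+\sum_\Omega\Omega^{j-3}\log^6\Omega\Bigr),
\]
where $\Omega\leq\pi\tau$ runs over a dyadic sequence. The sum is $O(1)$ for $j\leq2$, $O(\log^7\tau)$ for $j=3$, and $O(\tau\log^6\tau)$ for $j=4$. For $j>4$, use $\sup_k|\Delta^j\upsilon_k|\leq2^{j-4}\sup_k|\Delta^4\upsilon_k|\lesssim2^j\tau^{-5}\log^6\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
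Here the cone is arbitrary, and constants may depend on $R$. Write $\tau\upsilon_k=\varphi(\xi_k)(1+h_k)$. Theorem~\ref{thm:main} and the discrete Leibniz rule show that, for $|\xi_k|\leq R+1$,
\[
 \Delta^jh_k=O(\tau^{-j-1})\quad(j\leq2),\qquad\Delta^3h_k=O(\tau^{-4}\log^7\tau).
\]
For $0\leq i\leq3$ we have $\log(1+h_{k+i})=\log(1+h_k)+(h_{k+i}-h_k)/(1+h_k)+O(\tau^{-4})$. Hence
\[
 \Delta^2\log\upsilon_k=-\tau^{-2}+O(\tau^{-3}),\qquad\Delta^3\log\upsilon_k=O(\tau^{-4}\log^7\tau).
\]
The first relation gives \eqref{eq:ratio}. Put $\rho=1-\upsilon_{k-1}\upsilon_{k+1}/\upsilon_k^2$ and $\rho'=1-\upsilon_k\upsilon_{k+2}/\upsilon_{k+1}^2$. Then $\rho,\rho'\sim\tau^{-2}$ and $\rho-\rho'=o(\tau^{-3})$. The difference of the two sides of \eqref{eq:turan}, divided by $\upsilon_k^2\upsilon_{k+1}^2$, equals
\[
 2\rho\rho'(\rho+\rho')-(\rho-\rho')^2-(\rho\rho')^2=(4+o(1))\tau^{-6}.\qedhere
\]
\end{proof}

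\section{A perturbation of the orthant}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. Let $n=2m$. For $\eps\geq0$, consider the polyhedral cone
\[
 C^\eps=\Bigl\{(t,y)\in\R_+\times\R_+^n:\ \sum_{i=1}^n\min\{y_i,\eps t\}\geq m\eps t\Bigr\}.
\]
Thus $C^0$ is the orthant, and $C^\eps\to C^0$ as $\eps\downarrow0$. For small $\eps$, the extra constraint acts essentially only on points with fewer than $m$ positive coordinates $y_i$. We show that this creates a kink in the sequence of intrinsic volumes near $k=m$.

Let $(x_0,x)$ be a standard Gaussian vector in $\R\times\R^n$, and let $(t,y)$ be its projection onto $C^\eps$. Let $V$ be the dimension of the smallest face containing $(t,y)$. For $\eps>0$, put
\[
 F=\frac{t(x_0-t)}\eps=\frac1\eps\sum_{i=1}^ny_i(y_i-x_i),\qquad\mu_k=\E[F\,\mathbf 1_{\{V=k\}}].
\]
The two expressions for $F$ agree because $\ip\Pi{\Pi^\circ}=0$.

\subsection{The first variation}

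The following formula is of the same type as Schl\"afli's differential formula.

\begin{lemma}[First variation]\label{lem:variation}
For $\eps>0$ and all $k$, we have $\frac{\dd}{\dd\eps}\upsilon_k(C^\eps)=\mu_{k+1}-\mu_{k-1}$.
\end{lemma}

\begin{proof}
The cone $C^\eps$ is the image of $C^1$ under $(t,y)\mapsto(t,\eps y)$. Hence
\[
 H=\max_{(t',y')\in C^1}\bigl(2x_0t'+2\eps\ip x{y'}-t'^2-\eps^2\norm{y'}^2\bigr).
\]
The maximizer $(t,y/\eps)$ is unique and continuous in $\eps$. The envelope theorem gives $\partial_\eps H=2\ip{x-y}y/\eps=-2F$.

Let $0<\rho<1$ and $\beta=(1-\rho^{-2})/2$. The map $\rho\Pi+\Pi^\circ$ is a piecewise linear bijection with Jacobian $\rho^V$. Composition with it multiplies $\Pi$ by $\rho$ and leaves $\Pi^\circ$ unchanged. Substituting this map in the Gaussian integral gives
\[
 \E\eee^{\beta H}=\E\rho^V,\qquad\E[F\eee^{\beta H}]=\rho\,\E[F\rho^V].
\]
The first identity is a case of the master Steiner formula \cite{MT14}. We may differentiate it in $\eps$ because $|F|\leq\norm{(x_0,x)}^2/\eps$. This gives $\partial_\eps\E\rho^V=(\rho^{-1}-\rho)\sum_k\mu_k\rho^k$. Now compare coefficients.
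\end{proof}

\subsection{The kink}

\begin{lemma}[Estimates near the threshold]\label{lem:kink}
Let $n$ be large, $0<\alpha\leq1/2$ and $0<\eps\leq\alpha/n$. Then $F\geq0$, $\norm F_{L^2}\lesssim n$, and
\[
 \mu_m\geq cn^{-3/2},\qquad\sum_{k>m}\mu_k\lesssim\sqrt\alpha\,n^{-3/2}+\eee^{-cn}.
\]
\end{lemma}

\begin{proof}
If $t=0$, then $F=0$. Suppose that $t>0$ and put $h=\eps t$.

\parhead{Step 1: The projection.}
The vector $y$ is the projection of $x$ onto $\{y'\in\R_+^n:\sum_i\min\{y_i',h\}\geq mh\}$. Hence there is a Lagrange multiplier $\lambda\geq0$ with
\begin{equation}\label{eq:kkt}
 y_i=\max\bigl\{x_i,\min\{(x_i+\lambda)_+,h\}\bigr\},
\end{equation}
and $\lambda>0$ only if the constraint holds with equality. Only indices with $0<y_i\leq h$ contribute to $F$, and for them $0\leq y_i-x_i\leq\lambda$. So $F\geq0$, which forces $t\leq x_0$. Also $F\leq t\sum_i|y_i-x_i|\leq x_0\sqrt n\,\norm{(x_0,x)}$, whence $\norm F_{L^2}\lesssim n$.

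Suppose that $F>0$. Then $\lambda>0$ and the constraint holds with equality. Let $N_1=\#\{i:y_i>h\}$ and $N_2=\#\{i:0<y_i<h\}$. The coordinates $y_i\in(0,h]$ sum to $(m-N_1)h$, so
\begin{equation}\label{eq:F}
 N_1\leq m-1,\qquad F\leq t\lambda(m-N_1).
\end{equation}
Consider the face whose relative interior contains $(t,y)$. The concave function $\sum_i\min\{y_i',\eps t'\}-m\eps t'$ is nonnegative on this face and vanishes at $(t,y)$. It therefore vanishes on the whole face, and each of its summands is affine there. Thus on this face $y_i'=\eps t'$ whenever $y_i=h$, and $y_i'=0$ whenever $y_i=0$. If $N_2\geq1$, the constraint imposes one more linear relation. Consequently,
\begin{equation}\label{eq:dim}
 V\leq1+N_1+(N_2-1)_+.
\end{equation}

\parhead{Step 2: The upper bound.}
Let $-\eta$ be the $m$th largest coordinate of $x$, and put $h_0=\eps(x_0)_+$, so that $h\leq h_0$. Let $N$ be the number of other coordinates within distance $h_0$ of $-\eta$, and let $U=\#\{i:-\eta<x_i\leq0\}$.

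Suppose that $F>0$ and $V>m$. By \eqref{eq:F} and \eqref{eq:dim}, $N_2\geq2$ and $N_1+N_2\geq m+1$. Since the constraint holds with equality and $N_2>0$, fewer than $m$ of the $y_i$ are at least $h$. By \eqref{eq:kkt}, $-\eta$ is therefore one of the $N_2$ coordinates of $x$ in $(-\lambda,h-\lambda)$. This implies
\[
 \lambda<\eta+h_0,\qquad U\leq m-N_1\leq N_2-1\leq N.
\]
By \eqref{eq:F}, and since $\mathbf 1_{\{U\leq N\}}\leq\eee^{N-U}$,
\begin{equation}\label{eq:upper}
 \sum_{k>m}\mu_k\leq\E\bigl[(x_0)_+(\eta+h_0)_+N\,\mathbf 1_{\{U\leq N\}}\bigr],\qquad N\,\mathbf 1_{\{U\leq N\}}\leq(\eee^{4N}-1)^{1/2}\eee^{-U}.
\end{equation}
The event $|\eta|>1$ has exponentially small probability, so it contributes $O(\eee^{-cn})$. The density of $\eta$ is at most $m\binom{2m}m4^{1-m}\lesssim\sqrt n$.

Condition on $x_0>0$ and $\eta\in[-1,1]$. Up to order, the other coordinates are independent Gaussians, $m-1$ of them conditioned to be above $-\eta$ and $m$ conditioned to be below. Their densities are bounded, so $\E\eee^{4N}\leq(1+Kh_0)^n\leq\eee^{K\alpha x_0}$. The variable $U$ is binomial with $m-1$ trials and success probability at least $c\eta_+$, so $\E\eee^{-2U}\leq\eee^{-cn\eta_+}$. Apply the Cauchy--Schwarz inequality conditionally, and use
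\[
 \int_\R(\eta+h_0)_+\eee^{-cn\eta_+}\dd\eta\lesssim(1+x_0)^2n^{-2}.
\]
The remaining part of the expectation in \eqref{eq:upper} is then at most
\[
 Kn^{-3/2}\,\E\bigl[(1+|x_0|)^3(\eee^{K\alpha|x_0|}-1)^{1/2}\bigr]\lesssim\sqrt\alpha\,n^{-3/2}.
\]

\parhead{Step 3: The lower bound.}
Consider the event that $x_0\in(1,2)$, one coordinate of $x$ lies in $(-2/n,-1/n)$, $m-1$ coordinates exceed $1/n$, and $m$ coordinates are below $-3/n$. Its probability is at least $c\binom{n-1}m2^{-n}\geq cn^{-1/2}$. Say that the distinguished coordinate is $x_1$. We claim that the projection is given by
\[
 t=\frac{x_0+\eps x_1}{1+\eps^2},\qquad y_1=\eps t,\qquad y_i=(x_i)_+\quad(i\geq2).
\]
Indeed, $t\in[1/2,2]$ and $\eps t\leq1/n$, so this point lies in $C^\eps$. Put $\lambda=\eps t-x_1\in[1/n,3/n]$. The residual $(x_0-t,x-y)$ is orthogonal to $(t,y)$. Its zeroth entry is $\eps\lambda$, a further $m+1$ entries are at most $-\lambda$, and the rest vanish. For $(t',y')\in C^\eps$, any $m+1$ coordinates of $y'$ sum to at least $\eps t'$. Hence the residual lies in the polar cone, and the claim follows from Moreau's decomposition.

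On this open event, $V=\tr D\Pi=m$ and $F=t\lambda\geq1/(2n)$. Thus $\mu_m\geq cn^{-3/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Fix $j\geq4$. By Lemma~\ref{lem:variation},
\[
 \frac{\dd}{\dd\eps}\Delta^j\upsilon_{m+1}(C^\eps)=\Delta^j\mu_{m+2}-\Delta^j\mu_m=(-1)^{j+1}\mu_m+O\Bigl(2^j\sum_{k>m}\mu_k\Bigr).
\]
Choose $\alpha=\alpha_j$ small. By Lemma~\ref{lem:kink}, for large $n$ and $0<\eps\leq\alpha/n$ this derivative has constant sign and absolute value at least $cn^{-3/2}$. Put $C_n=C^{\alpha/n}$. Integration gives
\begin{equation}\label{eq:gap}
 |\Delta^j\upsilon_{m+1}(C_n)-\Delta^j\upsilon_{m+1}(C^0)|\geq c\alpha\,n^{-5/2}.
\end{equation}

The orthant has mean $\delta_0=(n+1)/2$ and variance $\tau_0^2=(n+1)/4$. Lemma~\ref{lem:variation} gives
\[
 \partial_\eps\E V=-2\E F,\qquad\partial_\eps\E(V-\delta_0)^2=-4\E[F(V-\delta_0)].
\]
We have $\norm F_{L^2}\lesssim n$, and $\Var V\leq2a\leq(n+1)/2$ by \eqref{eq:a}. It follows that $C_n$ has mean $\delta_0+O(1)$ and variance $\tau_n^2=\tau_0^2+O(\sqrt n)$. In particular, $\xi_{m+1}\to0$ for $C_n$.

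For the binomial law, Fourier inversion and $|\cos(\theta/2)|\leq\eee^{-\theta^2/8}$ on $[-\pi,\pi]$ show that $\tau_0^{j+1}\Delta^j\upsilon_{m+1}(C^0)\to\varphi^{(j)}(0)$. Multiplying \eqref{eq:gap} by $\tau_n^{j+1}$, we conclude that
\[
 \Err_j(C_n)\geq c\alpha\,\tau_n^{j+1}n^{-5/2}-o(1)\geq c_j\tau_n^{j-4}
\]
for all large $n$.\qed

\end{document}
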